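\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\providecommand{\Epi}{\textnormal{Epi}}
\providecommand{\Hom}{\textnormal{Hom}}
\providecommand{\ab}{\textnormal{ab}}
\providecommand{\C}{\mathbb{C}}
\providecommand{\F}{\mathbb{F}}
\providecommand{\RP}{\mathbb{RP}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{introthm}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{remark}{Remark}

\title{Nilpotent representations in $SU(2)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the description, due to Antol\'in-Camarena and Villarreal, of $\Hom(\Gamma,SU(2))$ for a discrete nilpotent group $\Gamma$. The algebra reduces to a single matrix identity. We show for every such $\Gamma$ that each conjugacy class of homomorphisms with non-abelian image is a connected component homeomorphic to $\RP^3$. The decomposition is a topological disjoint union exactly when there are finitely many of these classes. This condition is automatic for finitely generated groups, but in general it must be added to the original statement.
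\end{abstract}

\tableofcontents

\section{Introduction}

For a discrete group $\Gamma$, the set $\Hom(\Gamma,SU(2))$ carries the topology of pointwise convergence, inherited from the product $SU(2)^\Gamma$. When $\Gamma$ is nilpotent, Antol\'in-Camarena and Villarreal \cite[Theorem 1]{AV} decomposed this space into $\Hom(\Gamma^\ab,SU(2))$ and copies of $PU(2)=SU(2)/\{\pm I\}\cong\RP^3$. These copies come from surjections of $\Gamma$ onto the generalized quaternion groups $Q_{2^q}\subset SU(2)$. The purpose of this note is to give a simpler proof of their theorem.

For $q\geq 3$, the normalizer $N_{SU(2)}(Q_{2^q})$ acts by conjugation on the set $\Epi(\Gamma,Q_{2^q})$ of epimorphisms $\Gamma\to Q_{2^q}$. Choose a representative $\varphi_{\mathcal O}$ of each orbit $\mathcal O$, and define
\[\Phi\colon \Hom(\Gamma^\ab,SU(2))\sqcup\bigsqcup_{q\geq 3}\bigsqcup_{\mathcal O}PU(2)\longrightarrow\Hom(\Gamma,SU(2))\]
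by precomposition with $\Gamma\to\Gamma^\ab$ on the first summand, and by $\pm g\mapsto g\varphi_{\mathcal O}g^{-1}$ on the summand indexed by $\mathcal O$. The domain has the disjoint union topology.

\begin{introthm}
The following hold for every discrete nilpotent group $\Gamma$.
\begin{enumerate}
\item $\Phi$ is a continuous bijection and maps each summand homeomorphically onto its image.
\item If there are finitely many orbits $\mathcal O$ in all, in particular if $\Gamma$ is finitely generated, then $\Phi$ is a homeomorphism. Otherwise its domain and codomain are not homeomorphic.
\item The image of each copy of $PU(2)$ is a connected component of $\Hom(\Gamma,SU(2))$.
\end{enumerate}
\end{introthm}

In \cite{AV} the homeomorphism is asserted with no finiteness hypothesis. Read literally, that statement is false for some infinitely generated groups (Example \ref{sumQ8}). Part 2 proves it in every case in which it is true, including all those in which \cite{AV} applies it. Parts 1 and 3 establish the decomposition and the description of the components announced there, with no restriction on $\Gamma$.

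As in \cite{AV}, the main step is to identify the non-abelian nilpotent subgroups $H\subset SU(2)$, and this is where the simplification lies. The original argument determines the last non-trivial term of the descending central series of $H$, using a result on centers quoted from \cite{Villarreal}. It moves $H$ into the normalizer of a torus by a lemma on commuting and anticommuting pairs. It then rebuilds $H$ by induction, one term of the series at a time, through a case analysis of commutators \cite[Lemmas 1--3 and Proposition 1]{AV}. We instead arrange at the start that $H$ contains the standard anti-diagonal matrix $w$. Taking the commutator with $w$ squares a diagonal matrix, so nilpotency says directly that the diagonal part of $H$ is a cyclic $2$-group. No term of the central series has to be determined, and the induction and case analysis disappear.

Section \ref{sec:subgroups} carries this out and section \ref{sec:spaces} deduces the theorem. The only background needed is the spectral theorem, the fact that a non-trivial nilpotent group has non-trivial center, and basic point-set topology. Section \ref{sec:infinite}, which the proof does not use, determines the groups that have finitely many orbits.

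\section{Non-abelian nilpotent subgroups of $SU(2)$}\label{sec:subgroups}

This section contains the algebraic part of the proof. Write $T$ for the group of diagonal matrices in $SU(2)$, and put $w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The anti-diagonal matrices in $SU(2)$ form the coset $Tw$. Conjugation by $w$ swaps the two diagonal entries of an element of $T$, and so inverts it. Equivalently,
\begin{equation}\label{key}
twt^{-1}=t^2w\qquad\text{for all } t\in T.
\end{equation}
Let $\mu_n=\{t\in T\mid t^n=I\}$, a cyclic group of order $n$. For $q\geq3$, the generalized quaternion group of order $2^q$ is $Q_{2^q}=\mu_{2^{q-1}}\cup\mu_{2^{q-1}}w$. Our convention for commutators is $[x,y]=xyx^{-1}y^{-1}$.

\begin{prop}\label{subgroups}
A non-abelian subgroup $H\subset SU(2)$ that is nilpotent of class at most $c$ is conjugate in $SU(2)$ to $Q_{2^q}$ for some $q$ with $3\leq q\leq c+1$.
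\end{prop}

\begin{proof}
The image of $H$ in $PU(2)$ is nilpotent and non-trivial, so it has non-trivial center. That is, there is an $x\in H-\{\pm I\}$ with $hxh^{-1}=\pm x$ for all $h\in H$. Conjugate $H$ so that $x\in T$. The eigenlines of $\pm x$ are exactly the two coordinate axes, so every $h\in H$ permutes these axes and $H\subset T\cup Tw$. Being non-abelian, $H$ contains an element of $Tw$, which we can write as $t^2w$ with $t\in T$. By \eqref{key}, after replacing $H$ with $t^{-1}Ht$ we have $w\in H$. Hence $H=A\cup Aw$, where $A=H\cap T$.

For $a\in A$, equation \eqref{key} reads $[a,w]=a^2$. Applying this $c$ times gives
\[a^{2^c}=[\cdots[[a,w],w],\ldots,w]=I.\]
Thus $A$ is a subgroup of $\mu_{2^c}$, say $A=\mu_{2^{q-1}}$ with $q\leq c+1$. Since $H$ is non-abelian, $A\not\subset\{\pm I\}$. So $q\geq3$ and $H=Q_{2^q}$.
\end{proof}

\begin{remark}
The use of an element that is central up to sign, the formula $[t,w]=t^2$, and conjugation by a square root all occur in \cite{AV}, where the formula also serves to compute the nilpotency class of $Q_{2^q}$. Iterating it is the textbook way to see that a nilpotent dihedral group is a $2$-group. The saving here comes from taking the center in $PU(2)$, and from conjugating by the square root first instead of last, so that the iteration applies to $H$ itself.

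The proposition is also close to Suprunenko's theorem that the irreducible maximal locally nilpotent subgroups of $GL(n,\C)$ are monomial and pairwise conjugate (see \cite[Theorem 2.6]{DF}). Detinko and Flannery \cite[Lemmas 3.1 and 3.2]{DF} likewise normalize a monomial generator by a diagonal conjugation, but they rely on general structure theory to control the diagonal part.
\end{remark}

\section{Connected components of $\Hom(\Gamma,SU(2))$}\label{sec:spaces}

We now pass from subgroups to homomorphisms. Call a homomorphism \emph{abelian} or \emph{non-abelian} according to its image. For any discrete group $\Gamma$, the space $\Hom(\Gamma,SU(2))$ is closed in $SU(2)^\Gamma$, so it is compact Hausdorff by Tychonoff's theorem. Recall that a continuous injection from a compact space to a Hausdorff space is a homeomorphism onto its image. In particular, for a normal subgroup $K\subset\Gamma$, we may identify $\Hom(\Gamma/K,SU(2))$ with the subspace of homomorphisms that are trivial on $K$. Let $\Phi$ be the map defined in the introduction.

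\begin{theorem}\label{main}
The following hold for every discrete nilpotent group $\Gamma$.
\begin{enumerate}
\item $\Phi$ is a continuous bijection and maps each summand homeomorphically onto its image.
\item If there are finitely many orbits $\mathcal O$ in all, in particular if $\Gamma$ is finitely generated, then $\Phi$ is a homeomorphism. Otherwise its domain and codomain are not homeomorphic.
\item The image of each copy of $PU(2)$ is a connected component of $\Hom(\Gamma,SU(2))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be the nilpotency class of $\Gamma$.
\begin{enumerate}
\item The first summand maps bijectively onto the abelian homomorphisms. By Proposition \ref{subgroups}, any other homomorphism is conjugate to an element of $\Epi(\Gamma,Q_{2^q})$, where $2^q$ is the order of its image. A matrix conjugating one element of $\Epi(\Gamma,Q_{2^q})$ to another normalizes their common image. So each non-abelian conjugacy class contains exactly one $\varphi_{\mathcal O}$.

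If $g\in SU(2)$ fixes $\varphi_{\mathcal O}$, then $g$ commutes with $\mathrm{diag}(i,-i)$, so $g\in T$. It also commutes with $w$, so $g^2=I$ by \eqref{key}, and $g=\pm I$. Therefore $\Phi$ is bijective. It is continuous in each coordinate of $SU(2)^\Gamma$, and it embeds each summand because the summands are compact.

\item The domain of $\Phi$ is compact if and only if it has finitely many summands. If it is compact, $\Phi$ is a homeomorphism by part 1. If it is not, it cannot be homeomorphic to the compact codomain. When $\Gamma$ is finitely generated there are finitely many orbits, since each $\Epi(\Gamma,Q_{2^q})$ is finite, and is empty for $q>c+1$ by Proposition \ref{subgroups}.

\item We reduce to part 2. Let $C$ be the component of $\varphi=\varphi_{\mathcal O}$, and put $m=2^{c+1}$. The matrices $g\in SU(2)$ with $g^m=I$ have finitely many traces, and only $I$ has trace $2$. Since $C$ is connected, we obtain for each $\gamma\in\Gamma$:
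\begin{quote}
$(*)$ If $\rho(\gamma)^m=I$ for all $\rho\in C$, then $\rho(\gamma)=I$ either for all $\rho\in C$ or for none.
\end{quote}
The equation $\rho(\gamma)^m=I$ holds whenever $\rho$ is non-abelian, by Proposition \ref{subgroups}. If $\gamma$ is a commutator it also holds for abelian $\rho$. Applying $(*)$ to a commutator with $\varphi(\gamma)\neq I$ shows that every $\rho\in C$ is non-abelian. Now $(*)$ applies to all $\gamma$, so every $\rho\in C$ has kernel $K=\ker\varphi$.

Thus $C\subset\Hom(\Gamma/K,SU(2))$. By part 2 for the finite group $\Gamma/K$, the conjugacy class of $\varphi$ is open and closed in this subspace. It therefore contains $C$, and being connected, it equals $C$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The orbit count in part 1 follows \cite{AV}. For finitely generated free nilpotent groups of class 2, the space in the theorem is a space of almost commuting tuples \cite{Villarreal}, described earlier by Adem, Cohen and G\'omez \cite{ACG}. For finitely generated nilpotent $\Gamma$ and any compact Lie group as target, Bergeron and Silberman \cite[Proposition 3.1]{BS} proved that the abelian homomorphisms form a union of components. Their argument, like part 3, rests on a uniform bound for the orders of certain commutators in the image.
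\end{remark}

\subsection{Infinitely generated nilpotent groups}\label{sec:infinite}

We finish by showing that the second alternative in part 2 does occur, and by saying exactly when.

\begin{exam}\label{sumQ8}
Let $\Gamma=\bigoplus_{n\geq1}Q_8$ be the group of sequences in $Q_8$ with all but finitely many terms equal to $I$. It is nilpotent of class 2. The projections $p_n\colon\Gamma\to Q_8$ have distinct kernels, so they lie in distinct orbits, and the two sides of $\Phi$ are not homeomorphic. In fact the $p_n$ converge pointwise to the trivial homomorphism, so $\Hom(\Gamma^\ab,SU(2))$ is not even open in $\Hom(\Gamma,SU(2))$.
\end{exam}

\begin{prop}\label{criterion}
Let $\Gamma$ be a nilpotent group that surjects onto $Q_{2^q}$ for some $q\geq 3$. There are finitely many orbits $\mathcal O$ in all if and only if $\Hom(\Gamma,\{\pm I\})$ is finite.
\end{prop}

\begin{proof}
Fix $\varphi\in\Epi(\Gamma,Q_{2^q})$. The pointwise products $\chi\varphi$, for $\chi\in\Hom(\Gamma,\{\pm I\})$, are distinct non-abelian homomorphisms with values in $Q_{2^q}$. A conjugacy class contains only finitely many of them, because those it contains factor through one and the same finite quotient of $\Gamma$. So if there are finitely many orbits, there are finitely many $\chi$.

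Conversely, suppose $\Hom(\Gamma,\{\pm I\})$ is finite. The quotient of $\Gamma$ by the subgroup generated by all squares is an $\F_2$-vector space with finite dual. Hence $\Gamma$ is generated by the squares and a finite set $S$. Given homomorphisms $\alpha,\beta\colon\Gamma\to Q_{2^r}$, the image $P$ of $(\alpha,\beta)$ is a finite $2$-group. Its maximal subgroups have index $2$ and so contain all squares. Therefore the image of $S$ generates $P$. If $\alpha$ and $\beta$ agree on $S$, then $P$ lies in the diagonal and $\alpha=\beta$. Thus each $\Epi(\Gamma,Q_{2^r})$ is finite, and by Proposition \ref{subgroups} only finitely many of these sets are non-empty.
\end{proof}

\begin{remark}
Even with infinitely many orbits, Proposition \ref{subgroups} determines how the components fit together. If $\Gamma$ has class at most $c$, with $c\geq2$, then inclusion and conjugation define a continuous surjection
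\[\Hom(\Gamma^\ab,SU(2))\sqcup\bigl(PU(2)\times\Hom(\Gamma,Q_{2^{c+1}})\bigr)\longrightarrow\Hom(\Gamma,SU(2)),\]
where $\Hom(\Gamma,Q_{2^{c+1}})$ has the topology of pointwise convergence. Both sides are compact Hausdorff, so this is a quotient map.
\end{remark}

\end{document}
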